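\documentclass{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{keylemma}[theorem]{Key Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheoremstyle{numbered}{}{}{\normalfont}{}{\normalfont}{.}{.5em}{\thmnumber{#2}}
\theoremstyle{numbered}
\newtheorem{para}[theorem]{}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}^{M,\mathrm{an}}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sgn}{sgn}

\title{A holomorphic $(n,n)$-Theorem for complex tori}
\author{Claude}
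\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\footnotesize {\em 2020 Mathematics Subject Classification:} 14C30, 14K20, 19D45}

{\footnotesize {\em Keywords:} Hodge classes, complex tori, analytic Milnor $K$-sheaves, factors of automorphy}

\section*{Abstract}

On any complex torus, every rational class of Hodge type $(n,n)$, $n\ge 2$, comes from the $n$-th cohomology group of the $n$-th analytic Milnor $K$-sheaf. A preimage is given by one explicit integral and is checked with Stokes' theorem. This gives a short proof of H\"ormann's holomorphic $(2,2)$-Theorem and removes its restrictions on the periods and on the degree.

\section{Introduction}

Let $X$ be a compact K\"ahler manifold and let $\KK_n$ be the sheaf associated with $U\mapsto K^M_n(\OO_X(U))$. The morphism of sheaves
\[ \KK_n\to\Omega^n_X,\qquad \{f_1,\dots,f_n\}\mapsto \frac{1}{(2\pi i)^n}\,\frac{\dd f_1}{f_1}\wedge\dots\wedge\frac{\dd f_n}{f_n}, \]
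induces a homomorphism
\[ \dlog\colon H^n(X,\KK_n)\to H^n(X,\Omega^n_X)=H^{n,n}. \]
For projective $X$, the Hodge conjecture predicts that every rational class in $H^{n,n}$ has a preimage in $H^n(X,\KK_n)_\Q$. H\"ormann \cite[Theorem 1.2]{Hor26} proved this surjectivity onto the rational classes when $n=2$ and $X$ is a complex torus with algebraic normalized period matrix. He also suggested that both restrictions should be unnecessary. We prove:

\begin{theorem}[Holomorphic $(n,n)$-Theorem]\label{main}
Let $X$ be a complex torus and $n\ge2$. Then every class in $H^{n,n}\cap H^{2n}(X,\Q)$ is the image under $\dlog$ of a class in $H^n(X,\KK_n)$.
\end{theorem}

The case $n=2$ contains H\"ormann's theorem, and it is not even necessary to tensor with $\Q$. For $n=1$ the statement holds after tensoring with $\Q$, by the Lefschetz $(1,1)$-theorem.

The proof in \cite{Hor26} compares two filtrations on $H^4$. It uses cosimplicial dg-modules over Amitsur's ring, their spectral sequences, and a splitting provided by Galois theory, which is where algebraic periods are needed. For Abelian varieties of CM-type the result also follows from the Hodge conjecture for these varieties, of which a proof has recently appeared \cite{OAI26} (see the report \cite{Mil26}). That much deeper theorem does not cover all tori with algebraic periods. No result of these works is used below. Theorem~\ref{main} does not by itself produce cycles or Chern classes: it applies to Voisin's torus \cite{Voi02}, which has a non-zero rational $(2,2)$-class although $c_2$ vanishes for all its coherent sheaves.

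From \cite{Hor26} we keep the idea of working in tensor powers {\em over $\Q$} of functions on the universal cover, ignoring the Steinberg relations. Such tensor powers also occur in Goncharov's exponential complexes \cite{Gon15}, which build on work of Bloch. The new ingredient is a formula for a preimage. It extends the classical Appell--Humbert factor of automorphy \cite[\S2]{Mum70}; a different extension, to $H^2(X,\OO_X^*)$, is due to Ben-Bassat \cite{BB08}. Obtaining group cocycles by integrating an invariant form over iterated cones is a classical device, see Dupont \cite{Dup76}, and we use rational polynomial forms as Sullivan does \cite{Sul77}.

Here is the argument. Write $X=V/\Gamma$ and regard the given class as a constant form $\alpha$. The Hodge decomposition gives a straight-line retraction of $\Gamma\otimes\C$ onto the fibre of $\Gamma\otimes\C\to V$ over a variable point of $V$. We compose $n$ copies of this retraction, one for each factor of $\OO(V)\otimes_\Q\dots\otimes_\Q\OO(V)$, call the result $\Phi$, and put
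\[ c(\gamma_0,\dots,\gamma_n)=\int_{[0,1]^n\times[\gamma_0,\dots,\gamma_n]}\Phi^*\alpha\qquad(\gamma_i\in\Gamma). \]
By Stokes' theorem, the coboundary of $c$ is a sum of contributions from the faces of the cube. The theorem then follows from three observations:
\begin{enumerate}
\item The face $t_k=0$ contributes nothing, because $\alpha$ has type $(n,n)$ (Key Lemma~\ref{key}).
\item The contribution of the face $t_k=1$ does not involve the $k$-th tensor factor. So $c$ becomes a cocycle once each factor is exponentiated (Proposition~\ref{cocycle}).
\item The logarithmic derivative of this cocycle represents $\pm\alpha$ (Proposition~\ref{derivative}).
\end{enumerate}

\section{Linear algebra}

\begin{para}
Let $X=V/\Gamma$, where $V=\Gamma\otimes\R$ has complex structure $J$, and let $n\ge2$. For a commutative $\Q$-algebra $S$ put $\Gamma_S=\Gamma\otimes_\Z S$. Coefficients of vectors, endomorphisms and forms always refer to a fixed basis of $\Gamma$. Let
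\[ p=\tfrac12(1-iJ)\in\End(\Gamma_\C) \]
be the projector onto the $i$-eigenspace of $J$.

We identify cohomology classes on $X$ with constant differential forms, that is, with alternating forms on $\Gamma$ \cite[\S1]{Mum70}. Fix $\alpha\in H^{n,n}\cap H^{2n}(X,\Q)$. As $\alpha$ has rational coefficients, it extends $S$-multilinearly to every $\Gamma_S$. As it has type $(n,n)$, we can write
\begin{equation}\label{type}
\alpha=\sum_j\eta_j\wedge\theta_j,\qquad p^*\eta_j=\eta_j,\quad (1-p)^*\theta_j=\theta_j,
\end{equation}
with constant complex forms $\eta_j$ of type $(n,0)$ and $\theta_j$ of type $(0,n)$.
\end{para}

\begin{lemma}\label{hodge}
Let $\sigma\colon\C\to S$ be any homomorphism of commutative rings and put $q=\sigma(p)\in\End(\Gamma_S)$.
\begin{enumerate}
\item We have $\alpha(v_1,\dots,v_{2n})=0$ if more than $n$ of the $v_i\in\Gamma_S$ lie in $\ker q$, or if more than $n$ of them lie in $\im q$.
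\item For $t\in S^*$ the endomorphism $\mu=1-q+tq$ is invertible, and $\mu^*\alpha=t^n\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply $\sigma$ to the coefficients in (\ref{type}). This replaces $p$ by $q$ and leaves $\alpha$ unchanged, since $\alpha$ is rational. The $n$-form $\sigma(\eta_j)$ vanishes as soon as one argument lies in $\ker q$, and $\sigma(\theta_j)$ vanishes as soon as one lies in $\im q$. This gives~1. Since $q\mu=tq$ and $(1-q)\mu=1-q$, the map $\mu^*$ multiplies $\sigma(\eta_j)$ by $t^n$ and fixes $\sigma(\theta_j)$. The inverse of $\mu$ is $1-q+t^{-1}q$.
\end{proof}

\begin{para}
Let $A=\OO(V)$ be the ring of entire functions, on which $\Gamma$ acts by $({}^\gamma f)(u)=f(u-\gamma)$. The map $V\to\Gamma_\C$, $u\mapsto pu$, is holomorphic, so it is an element $z\in\Gamma_A$. It satisfies $pz=z$ and ${}^\gamma z=z-p\gamma$. Consider the ring
\[ B=A\otimes_\Q\dots\otimes_\Q A\qquad(n\text{ factors}) \]
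with the diagonal action of $\Gamma$. Let $p_k\in\End(\Gamma_B)$ and $z_k\in\Gamma_B$ be the images of $p$ and $z$ under the inclusion $A\to B$ of the $k$-th factor. Then
\begin{equation}\label{action}
p_kz_k=z_k,\qquad {}^\gamma p_k=p_k,\qquad {}^\gamma z_k=z_k-p_k\gamma .
\end{equation}
Because the tensor product is over $\Q$, the projectors $p_k$ are in general distinct and need not commute. Lemma~\ref{hodge} applies to each of them.
\end{para}

\begin{para}\label{exp}
Put $M=A^*\otimes_\Z\dots\otimes_\Z A^*$ ($n$ factors), written additively. Tensor products of $\Q$-vector spaces over $\Z$ and over $\Q$ agree, so there is an additive $\Gamma$-equivariant map
\[ E\colon B\to M,\qquad f_1\otimes\dots\otimes f_n\mapsto e^{2\pi if_1}\otimes\dots\otimes e^{2\pi if_n}. \]
Passing to symbols and applying $\dlog$ turns $E$ into
\[ D\colon B\to\Omega^n(V),\qquad f_1\otimes\dots\otimes f_n\mapsto \dd f_1\wedge\dots\wedge\dd f_n. \]
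Let $B_k\subset B$ be the additive subgroup generated by the pure tensors with $f_k=1$. Clearly $E(B_k)=0$. Since $n\ge2$, a rational scalar can be placed in another factor, so $B_k$ is a $\Q$-subalgebra of $B$. It contains the coefficients of $p_l$ and $z_l$ for all $l\ne k$.
\end{para}

\section{An explicit cochain}

\begin{para}
Let $t=(t_1,\dots,t_n)$ be the coordinates on $\R^n$, and let $x$ be the vector of real coordinates on $V$ given by the basis of $\Gamma$. We treat these as new indeterminates over $B$, so that $x\in\Gamma_{B[t,x]}$. A {\em polynomial form over $B$} is an element $\sum b_\nu\otimes\omega_\nu$ of $B\otimes_\Q\Omega^\bullet_{\Q[t,x]}$. The exterior derivative acts on the $\omega_\nu$ only, and $\Gamma$ acts on the $b_\nu$ only.

Put $I=[0,1]$, and for $\gamma_i\in\Gamma$ let $[\gamma_0,\dots,\gamma_m]$ be the affine singular simplex in $V$ with these vertices. The integral of $\omega_\nu$ over $I^n\times[\gamma_0,\dots,\gamma_m]$, or over one of its faces, is a rational number. We may therefore define $\int\sum b_\nu\otimes\omega_\nu=\sum b_\nu\int\omega_\nu\in B$. Stokes' theorem holds, because it holds for each $\omega_\nu$.
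\end{para}

\begin{definition}\label{def}
For $k=1,\dots,n$ consider the affine self-map
\[ \varphi_k(x)=x+(1-t_k)(z_k-p_kx) \]
of $\Gamma_{B[t,x]}$, whose linear part is $\mu_k=1-p_k+t_kp_k$. Put
\[ \Phi=(\varphi_1\circ\dots\circ\varphi_n)(x),\qquad \omega=\Phi^*\alpha,\qquad
c(\gamma_0,\dots,\gamma_n)=\int_{I^n\times[\gamma_0,\dots,\gamma_n]}\omega\ \in B. \]
\end{definition}

Thus $\omega$ is the polynomial $2n$-form over $B$ given by
\[ \omega(\xi_1,\dots,\xi_{2n})=\alpha(\partial_{\xi_1}\Phi,\dots,\partial_{\xi_{2n}}\Phi),\qquad \xi_i\in\Q^n\oplus\Gamma_\Q. \]
It is closed because $\alpha$ has constant coefficients.

\begin{proposition}\label{derivative}
With the notation of (\ref{type}), we have
\[ D\,c(\gamma_0,\dots,\gamma_n)=(-1)^n\sum_j\Big(\int_{[\gamma_0,\dots,\gamma_n]}\theta_j\Big)\,\eta_j. \]
\end{proposition}

\begin{proof}
The map $D$ factors through the quotient ring $A\otimes_\C\dots\otimes_\C A$ of $B$, so we may compute there. All the $p_k$ then become $p$. Using $pz_k=z_k$ and composing the $\varphi_k$ one at a time, we get
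\[ \Phi=x+\sum_{k=1}^n s_k\,(z_k-px),\qquad s_k=t_1\cdots t_{k-1}(1-t_k). \]
The $n$ vectors $\partial\Phi/\partial t_l$ lie in $\im p$, and $\partial_v\Phi\equiv v$ modulo $\im p$ for $v\in\Gamma_\Q$. Part~1 of Lemma~\ref{hodge} therefore gives
\[ \omega\Big(\frac{\partial}{\partial t_1},\dots,\frac{\partial}{\partial t_n},v_1,\dots,v_n\Big)
=\det\Big(\frac{\partial s_k}{\partial t_l}\Big)\cdot\alpha(z_1-px,\dots,z_n-px,v_1,\dots,v_n). \]
The Jacobian matrix is triangular. Its determinant is $(-1)^n\prod_k t_k^{n-k}$, with integral $(-1)^n/n!$ over $I^n$.

Expand the second factor by multilinearity and apply $D$ to the coefficients. A term with $px$ in the $k$-th place has constant functions in the $k$-th tensor factor, so $D$ kills it. The only other term is
\[ \alpha(z_1,\dots,z_n,v_1,\dots,v_n)=\sum_j\eta_j(z_1,\dots,z_n)\,\theta_j(v_1,\dots,v_n). \]
It remains to see that $D\big(\eta(z_1,\dots,z_n)\big)=n!\,\eta$ for every constant $(n,0)$-form $\eta$. We may take $\eta=\dd w_1\wedge\dots\wedge\dd w_n$ with $\C$-linear functions $w_l$ on $V$. Then $\eta(z_1,\dots,z_n)$ is the sum of the tensors $\sgn(\rho)\,w_{\rho(1)}\otimes\dots\otimes w_{\rho(n)}$ over all permutations $\rho$, and $D$ maps each of them to $\eta$.
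\end{proof}

\begin{remark}
For $n=1$, Definition~\ref{def} gives $c(0,\gamma)=-\alpha(z-\frac12p\gamma,\gamma)$. In terms of the Hermitian form $H(u,v)=\alpha(Ju,v)+i\alpha(u,v)$, the function $e^{2\pi i\,c(0,-\gamma)}$ is $u\mapsto e^{\pi H(u,\gamma)+\frac\pi2H(\gamma,\gamma)}$. This is the Appell--Humbert factor without its semicharacter.
\end{remark}

\section{Proof of surjectivity}

We compute group cohomology with homogeneous cochains. These are the $\Gamma$-equivariant functions on $\Gamma^{n+1}$, with coboundary
\[ (\delta c)(\gamma_0,\dots,\gamma_{n+1})=\sum_i(-1)^ic(\gamma_0,\dots,\widehat{\gamma_i},\dots,\gamma_{n+1}). \]
The following statement is proved at the end of this section.

\begin{proposition}\label{cocycle}
The function $E\circ c$ is an $n$-cocycle of $\Gamma$ with values in $M$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
For a sheaf of Abelian groups $\mathcal F$ on $X$, let $\mathcal F(V)$ denote the sections of its pull-back to $V$. There is a standard homomorphism
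\begin{equation}\label{edge}
H^n(\Gamma,\mathcal F(V))\to H^n(X,\mathcal F),
\end{equation}
natural in $\mathcal F$ \cite[Appendix to \S2]{Mum70}. For $\mathcal F=\C_X$ it is the usual identification $H^n(\Gamma,\C)=H^n(X,\C)$. By de Rham's theorem, it sends the cocycle $\int_{[\gamma_0,\dots,\gamma_n]}\theta_j$ to the class of the form $\theta_j$, up to a sign that depends only on $n$ and on conventions.

Taking symbols gives an equivariant map $M\to\KK_n(V)$. So $E\circ c$ defines, through (\ref{edge}), a class $\kappa\in H^n(X,\KK_n)$, and $\dlog\kappa$ is the image under (\ref{edge}) of the class of $D\circ c$. By Proposition~\ref{derivative} and naturality,
\[ \dlog\kappa=\pm\sum_j(\eta_j)_*[\theta_j], \]
where $(\eta_j)_*$ is induced by the morphism of sheaves $\C_X\to\Omega_X^n$, $1\mapsto\eta_j$. This morphism extends to the map $\beta\mapsto\beta^{0,\bullet}\wedge\eta_j$ from the de Rham resolution to the Dolbeault resolution. Hence $\dlog\kappa$ is the Dolbeault class of $\pm\sum_j\theta_j\wedge\eta_j=\pm\alpha$, and one of $\kappa$, $-\kappa$ is a preimage of $\alpha$.
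\end{proof}

\begin{keylemma}\label{key}
Let $\Delta=[\gamma_0,\dots,\gamma_{n+1}]$ and $1\le k\le n$. The integral of $\omega$ over the face $t_k=0$ of $I^n\times\Delta$ is zero.
\end{keylemma}

\begin{proof}
Set $t_k=0$. The integrand is obtained by restricting the polynomial $\alpha(y_1,\dots,y_{2n})$ to the face, where $n-1$ of the $y_i$ are the derivatives $\partial\Phi/\partial t_l$ with $l\neq k$, and the other $n+1$ are the derivatives
\[ \partial_v\Phi=\mu_1\cdots\mu_n\,v \]
along the edges $v=\gamma_i-\gamma_0$ of $\Delta$. We claim that this polynomial is zero. This can be checked after inverting the indeterminates $t_1,\dots,t_{k-1}$, which are not zero divisors. By part~2 of Lemma~\ref{hodge}, applied to each factor, $G=\mu_1\cdots\mu_{k-1}$ is then invertible and
\[ \alpha(y_1,\dots,y_{2n})=(t_1\cdots t_{k-1})^n\,\alpha(G^{-1}y_1,\dots,G^{-1}y_{2n}). \]
Since $\mu_k=1-p_k$, the $n+1$ vectors $G^{-1}\partial_v\Phi=\mu_k\cdots\mu_nv$ lie in $\ker p_k$. So the right-hand side vanishes by part~1 of Lemma~\ref{hodge}.
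\end{proof}

\begin{proof}[Proof of Proposition~\ref{cocycle}]
Let $\gamma\in\Gamma$ and let $\tau$ be the translation $x\mapsto x+\gamma$. By (\ref{action}) we have ${}^\gamma\varphi_k=\tau^{-1}\circ\varphi_k\circ\tau$ for every $k$. Hence ${}^\gamma\Phi(t,x)=\Phi(t,x+\gamma)-\gamma$ and ${}^\gamma\omega=\tau^*\omega$. Integrating, we get
\[ {}^\gamma c(\gamma_0,\dots,\gamma_n)=c(\gamma_0+\gamma,\dots,\gamma_n+\gamma), \]
so $c$ and $E\circ c$ are homogeneous cochains.

Now apply Stokes' theorem to the closed form $\omega$ on $I^n\times\Delta$, where $\Delta=[\gamma_0,\dots,\gamma_{n+1}]$. The part $I^n\times\partial\Delta$ of the boundary gives $\delta c$, and the faces $t_k=0$ give zero by Key Lemma~\ref{key}. Thus
\[ (\delta c)(\gamma_0,\dots,\gamma_{n+1})=\sum_{k=1}^n\pm\int_{\{t\in I^n\,:\,t_k=1\}\times\Delta}\omega . \]
For $t_k=1$ the map $\varphi_k$ is the identity. The restriction of $\Phi$ to this face, and with it that of $\omega$, therefore has coefficients in the $\Q$-algebra $B_k$. So the $k$-th integral lies in $B_k$, which $E$ kills by \ref{exp}. Hence $\delta(E\circ c)=E\circ\delta c=0$.
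\end{proof}

\begin{thebibliography}{9}

\bibitem{BB08}
O.~Ben-Bassat, \emph{Gerbes and the holomorphic Brauer group of complex tori}, arXiv:0811.2746.

\bibitem{Dup76}
J.~L.~Dupont, \emph{Simplicial de Rham cohomology and characteristic classes of flat bundles}, Topology \textbf{15} (1976), 233--245.

\bibitem{Gon15}
A.~B.~Goncharov, \emph{Exponential complexes, period morphisms, and characteristic classes}, arXiv:1510.07270.

\bibitem{Hor26}
F.~H\"ormann, \emph{A holomorphic $(2,2)$-Theorem for Abelian varieties of CM-type}, arXiv:2609.00269.

\bibitem{Mil26}
J.~S.~Milne, \emph{On the Hodge, Tate, and standard conjectures for abelian varieties}, arXiv:2612.32557.

\bibitem{Mum70}
D.~Mumford, \emph{Abelian Varieties}, Oxford University Press, 1970.

\bibitem{OAI26}
OpenAI, \emph{The rational Hodge conjecture for CM abelian varieties}, preprint, 2026, \url{https://github.com/openai/math}.

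\bibitem{Sul77}
D.~Sullivan, \emph{Infinitesimal computations in topology}, Publ. Math. IH\'ES \textbf{47} (1977), 269--331.

\bibitem{Voi02}
C.~Voisin, \emph{A counterexample to the Hodge conjecture for K\"ahler varieties}, arXiv:math/0112247.

\end{thebibliography}

\end{document}
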